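\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\cC}{\mathfrak{C}}
\newcommand{\type}{\operatorname{type}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Torsion in differentials and Euler's formula]{Torsion in differentials and Euler's formula: a short proof of a theorem of Huneke, Maitra and Mukundan}
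\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(R,\m,\kk)$ be the complete local ring of an irreducible curve singularity in characteristic $0$, and let $x$ be a minimal reduction of $\m$. Huneke, Maitra and Mukundan gave two conditions, one on $\m^4$ and one on $\m^6$, which force the module of differentials $\Omega_R$ to have torsion. We obtain both from a single dimension count in $\Omega_R/x\Omega_R$. The count is a form of an inequality of G\"uttes, and we prove it directly from the symmetry of second derivatives and Euler's formula. No auxiliary curve is needed. The argument also weakens the hypotheses in the Gorenstein case.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the cases of Berger's conjecture found by Huneke, Maitra and Mukundan \cite{HMM}. Let $\kk$ be a field of characteristic $0$, and let $(R,\m,\kk)$ be a reduced complete local $\kk$-algebra of dimension one. The conjecture \cite{Berger63} predicts that if $R$ is singular, then its universally finite module of differentials $\Omega_R$ has a nonzero torsion submodule $\tau(\Omega_R)$.

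The prediction has been confirmed for many classes of rings; see for instance \cite{Berger63}, \cite{Scheja}, \cite{Herzog}, \cite{Ulrich}, \cite{Guttes}, \cite{CGW}, \cite{MM} and the survey \cite{Report}. In a recent preprint, Gao \cite{Gao} constructs a counterexample with several branches, which leaves the case of complete domains open. The result we are concerned with is the following.

\begin{theoremx}[{\cite[Theorem 5.6 and Corollary 5.9]{HMM}}]\label{A}
Let $R$ be as above, and suppose that $R$ is a domain and $\kk$ is algebraically closed. Write $n$ for the embedding dimension and $\cC_R$ for the conductor of $R$. Choose a minimal reduction $x$ of $\m$, and put $s=\dim_\kk(\cC_R,x)/(x)$. Then $\tau(\Omega_R)\neq0$ under either of the following hypotheses:
\begin{enumerate}
\item $\m^4\subseteq(\cC_R,x)$ and $2s\leq n(n-3)$;
\item $R$ is Gorenstein, $\m^6\subseteq(x)$ and $n\geq6$.
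\end{enumerate}
\end{theoremx}

The proof in \cite{HMM} first disposes of the case $\cC_R\not\subseteq\m^2$. In the remaining case it passes to the ring $S=R[\cC_R/x]$, finds presentations of $S$ and $\Omega_S$, and bounds the type of $S$ by means of canonical modules. Two estimates quoted from G\"uttes \cite{Guttes} then supply many torsion elements of $\Omega_S$, and a linear combination of these is shown to descend to $\Omega_R$.

Our proof has none of these steps. Writing $\ell$ for length, we show directly from the Jacobian presentation of $\Omega_R$ that
\begin{equation}\label{intro bound}
\ell(0:_{\Omega_R}x)\ \geq\ \binom{n-1}{2}-\ell\left(\frac{(\m^4,x)}{(x)}\right).
\end{equation}
The last length is at most $s$ in case (1) and at most $n$ in case (2). In both cases the right side is positive, and Theorem \ref{A} follows.

The ingredients have earlier sources. According to \cite[Section 3.2]{Report}, reduction to dimension zero was first used for this problem by Scheja \cite{Scheja}. Inequality \eqref{intro bound} is, after rewriting, contained in the work of G\"uttes on curves of small multiplicity (Remark \ref{guttes}). The independence of the forms $x_i\,dx_j$ is well known; compare Corti\~nas, Geller and Weibel \cite[Proposition 2.6]{CGW}. Our use of Euler's formula is the same as that of Lopatkin \cite[Lemma 3.3]{Lopatkin}, who shows that in a complex Artinian local algebra a nonunit with zero differential lies in the fourth power of the maximal ideal. What we add is the observation that \eqref{intro bound}, applied to $R$ rather than $S$, gives all of Theorem \ref{A}, together with a proof of \eqref{intro bound} that reduces to one computation (Lemma \ref{key}). None of the works just mentioned is needed to follow it.

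The argument applies to reduced rings over any field of characteristic $0$. It lowers the bound in (2) to $n\geq5$, so that by a theorem of Herzog the restriction on $n$ in (2) can be dropped (Corollary \ref{all n}). It also recovers the result of \cite{HMM} on $\m^5$ (Theorem \ref{m5}), and it covers Gorenstein rings with $\m^7\subseteq(x)$ and $n\geq8$ (Theorem \ref{m7}), a case we have not found in the literature.

The article is arranged as follows. Section \ref{prelims} fixes notation and relates torsion to the length of $\Omega_R/x\Omega_R$. Section \ref{count} proves \eqref{intro bound}. Section \ref{main} deduces Theorem \ref{A} (Theorems \ref{m4} and \ref{m6}) and then gives the extensions.

\section{Setting and Preliminaries}\label{prelims}

From now on $\kk$ is any field of characteristic $0$, and $(R,\m,\kk)$ is a reduced complete Noetherian local $\kk$-algebra of dimension one and embedding dimension $n$. The length of an $R$-module is then its dimension over $\kk$.

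We fix a nonzerodivisor $x\in\m\setminus\m^2$. Any minimal reduction $x$ of $\m$ will do. Indeed, $x\m^j=\m^{j+1}$ for some $j$, so $x$ lies in no minimal prime and is a nonzerodivisor. If $x$ were in $\m^2$, Nakayama's lemma would give $\m^{j+1}=0$, which is impossible.

Extend $x$ to a minimal generating set $x=x_1,x_2,\dots,x_n$ of $\m$. This gives a presentation
\[
R=P/I,\qquad P=\kk[[X_1,\dots,X_n]],\qquad I\subseteq\M^2,
\]
where $\M=(X_1,\dots,X_n)$. We put
\[
e=\ell\bigl(R/(x)\bigr),\qquad \lambda=\ell\bigl((\m^4,x)/(x)\bigr).
\]

\subsection{Universally Finite Module of Differentials}

Let $\Omega_P$ be the free $P$-module on $dX_1,\dots,dX_n$. For $F\in P$ write $\partial_jF=\partial F/\partial X_j$ and $dF=\sum_j\partial_jF\,dX_j$.

\begin{definition}
The \textit{universally finite module of differentials} of $R$ is
\[
\Omega_R=\Omega_P/(I\Omega_P+P\,dI),
\]
that is, the cokernel over $R$ of the Jacobian matrix of $I$. The induced derivation $R\to\Omega_R$ is again denoted by $d$.
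\end{definition}

This does not depend on the presentation of $R$; see \cite{Kunz}. Since $H\,dG=d(HG)-G\,dH$ for $G\in I$ and $H\in P$, the submodule $P\,dI$ may be replaced by the vector space $dI=\{dG\mid G\in I\}$:
\begin{equation}\label{presentation}
\Omega_R=\Omega_P/(I\Omega_P+dI).
\end{equation}

\subsection{The Conductor and the Type}

Let $\overline R$ be the normalization of $R$ and $\cC_R=R:_R\overline R$ the conductor. We put $s=\ell\bigl((\cC_R,x)/(x)\bigr)$. For a minimal reduction $x$ this is the \textit{reduced type} of \cite{HMM}. No property of the conductor will be used.

The number $\type(R)$ is the length of the socle of $R/(x)$, and it equals $1$ exactly when $R$ is Gorenstein \cite[Lemma 1.2.19 and Theorem 3.2.10]{BH}.

\subsection{Detecting Torsion}

As $x$ is a nonzerodivisor, $0:_{\Omega_R}x$ is contained in $\tau(\Omega_R)$. The next lemma is the part that we need of a length formula used by Ulrich (see \cite[Lemma 4]{Report}).

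\begin{lemma}\label{length}
We have $\ell(0:_{\Omega_R}x)\geq\ell(\Omega_R/x\Omega_R)-e$.
\end{lemma}

\begin{proof}
The ring $R$ is free of rank $e$ over the discrete valuation ring $V=\kk[[x]]$. Hence $\Omega_R$ is a finitely generated $V$-module, say the direct sum of $V^a$ and $b$ nonzero cyclic torsion modules. Then $\ell(\Omega_R/x\Omega_R)=a+b$ and $\ell(0:_{\Omega_R}x)=b$, so we must show that $a\leq e$.

This follows from the standard fact that $\Omega_R$ has rank one, and we recall the reason. The algebra $K=R[1/x]$ is reduced and has dimension $e$ over $\kk((x))$. So the minimal polynomial $g$ of $x_i$ over $\kk((x))$ is squarefree, and $g'(x_i)$ is a unit of $K$ because the characteristic is $0$. Differentiating $g(x_i)=0$ gives $dx_i\in K\,dx$. Thus $\Omega_R[1/x]=K\,dx$, and $a\leq e$.
\end{proof}

\section{Nonzero torsion when $(\m^4,x)/(x)$ is small}\label{count}

By Lemma \ref{length}, it is enough to find more than $e$ linearly independent elements in $\Omega_R/x\Omega_R$. We show that the exact forms provide at least $e-\lambda$, and that the forms $x_i\,dx_j$ with $2\leq i<j\leq n$ provide $\binom{n-1}{2}$ more.

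\begin{lemma}\label{key}
Let $f\in\m$ and $c_{ij}\in\kk$, and suppose that
\[
df+\sum_{2\leq i<j\leq n}c_{ij}\,x_i\,dx_j\ \in\ x\Omega_R.
\]
Then all $c_{ij}$ are zero and $f\in x\m+\m^4$.
\end{lemma}

\begin{proof}
Lift $f$ to $F\in\M$. By \eqref{presentation}, after changing $F$ by an element of $I$ we have
\begin{equation}\label{partials}
H_j:=\partial_jF+\sum_{2\leq i<j}c_{ij}X_i\ \in\ (I,X_1)\qquad\text{for }1\leq j\leq n.
\end{equation}
Write $F=F_1+F_2+\cdots$ with $F_p$ homogeneous of degree $p$. Since $I\subseteq\M^2$, each $H_j$ has zero constant term, and its linear part is a multiple of $X_1$. The constant terms give $F_1=0$. For $2\leq i\leq j$, the coefficient of $X_j$ in $H_i$ gives $\partial_j\partial_iF_2=0$, so that $F_2\in X_1\M$. For $2\leq i<j$, the coefficient of $X_i$ in $H_j$ gives $\partial_i\partial_jF_2+c_{ij}=0$, so that $c_{ij}=0$.

Now \eqref{partials} says that every $\partial_jF$ lies in $(I,X_1)$. By Euler's formula $\sum_jX_j\partial_jF_p=pF_p$,
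\[
3F=\sum_{j=1}^nX_j\,\partial_jF+F_2-\sum_{p\geq4}(p-3)F_p\ \in\ I+X_1\M+\M^4.
\]
Hence $f\in x\m+\m^4$.
\end{proof}

\begin{proposition}\label{bound}
Let $q=\dim_\kk\Omega_R/(x\Omega_R+dR)$. Then
\[
q\geq\binom{n-1}{2}\qquad\text{and}\qquad\ell(0:_{\Omega_R}x)\geq q-\lambda.
\]
In particular \eqref{intro bound} holds, and $\tau(\Omega_R)\neq0$ whenever $2\lambda\leq n(n-3)$.
\end{proposition}

\begin{proof}
Consider the $\kk$-linear map $\m\to\Omega_R/x\Omega_R$ given by $d$. Since $dR=d\m$, its cokernel has dimension $q$. By Lemma \ref{key}, the forms $x_i\,dx_j$ with $2\leq i<j\leq n$ are linearly independent in the cokernel. This is the first inequality.

By the same lemma the kernel lies in $x\m+\m^4$. This ideal is strictly smaller than $(\m^4,x)$, because $x\notin\m^2$. So the image has dimension at least
\[
\ell\bigl(\m/(\m^4,x)\bigr)+1=\ell\bigl(R/(\m^4,x)\bigr)=e-\lambda.
\]
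Therefore $\ell(\Omega_R/x\Omega_R)\geq e-\lambda+q$, and Lemma \ref{length} gives the second inequality. For the last assertion, note that $\binom{n-1}{2}=\frac{n(n-3)}{2}+1$.
\end{proof}

\begin{remark}\label{guttes}
We compare this with the results of G\"uttes, as they are reported in \cite[Proposition 4 and Theorem 9]{Report}. Let $h_i=\ell\bigl((\m^i,x)/(\m^{i+1},x)\bigr)$, so that $e=n+h_2+h_3+\lambda$. Then \cite[Satz 2]{Guttes} gives $\ell(\Omega_{R/(x)})\geq\binom n2+h_2+h_3$. Counting also the class of $dx$ and using Lemma \ref{length}, one arrives at \eqref{intro bound}. For superficial $x$, G\"uttes gains one more by a further lemma: his criterion for torsion in a singular ring \cite[S\"atze 5 and 5$'$]{Guttes} reads $e\leq\binom n2+h_2+h_3+1$, which means $\lambda\leq\binom{n-1}{2}$. We do not need this refinement.
\end{remark}

\section{Main Results}\label{main}

We keep the setting of Section \ref{prelims}. Let $B=R/(x)$ and let $\n$ be its maximal ideal. Then $\ell(B/\n^2)=n$ and $\lambda=\ell(\n^4)$. It remains only to estimate $\lambda$.

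\begin{theorem}\label{m4}
If $\m^4\subseteq(\cC_R,x)$ and $2s\leq n(n-3)$, then $\tau(\Omega_R)\neq0$.
\end{theorem}

\begin{proof}
The inclusion gives $\lambda\leq s$, so Proposition \ref{bound} applies.
\end{proof}

\begin{theorem}\label{m6}
If $\m^6\subseteq(x)$ and $n\geq2\type(R)+3$, then $\tau(\Omega_R)\neq0$. For Gorenstein $R$ the condition on $n$ is $n\geq5$.
\end{theorem}

\begin{proof}
The functor $\Hom_B(-,B)$ is left exact and $\ell(\Hom_B(\kk,B))=\type(R)$. By induction on length, $\ell(\Hom_B(M,B))\leq\type(R)\,\ell(M)$ for every finitely generated $B$-module $M$. Taking $M=B/\n^i$, we get
\begin{equation}\label{annihilator}
\ell(0:_B\n^i)\leq\type(R)\,\ell(B/\n^i).
\end{equation}
Since $\n^6=0$, we have $\n^4\subseteq0:_B\n^2$. Hence $2\lambda\leq2n\type(R)\leq n(n-3)$, and Proposition \ref{bound} applies.
\end{proof}

Theorems \ref{m4} and \ref{m6} contain parts (1) and (2) of Theorem \ref{A}, whose proof is now complete. The remaining statements are extensions.

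\begin{corollary}\label{all n}
Let $R$ and $x$ be as in Theorem \ref{A}. If $R$ is Gorenstein and singular, and $\m^6\subseteq(x)$, then $\tau(\Omega_R)\neq0$.
\end{corollary}

\begin{proof}
For $n\geq5$ use Theorem \ref{m6}. Herzog proved that a singular $R$ has $\tau(\Omega_R)\neq0$ if $n\leq3$, or if $n=4$ and $R$ is Gorenstein (\cite[S\"atze 3.2 and 3.3]{Herzog}; see also \cite[Theorem 7]{Report}).
\end{proof}

The next result is proved in \cite[Theorem 5.7]{HMM} under the stronger numerical hypothesis $2\type(R)+2ns\leq n(n-3)$.

\begin{theorem}\label{m5}
If $\m^5\subseteq(\cC_R,x)$ and $2\type(R)+2(n-1)s\leq n(n-3)$, then $\tau(\Omega_R)\neq0$.
\end{theorem}

\begin{proof}
The inclusion gives $\ell(\n^5)\leq s$. The kernel of the map $\n^4\to(\n^5)^{\oplus(n-1)}$ sending $u$ to $(x_2u,\dots,x_nu)$ lies in the socle of $B$. Hence $\lambda\leq\type(R)+(n-1)s$, and Proposition \ref{bound} applies.
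\end{proof}

So far we have used only the bound $q\geq\binom{n-1}{2}$. Counting forms with quadratic coefficients as well gains one more power of $\m$.

\begin{theorem}\label{m7}
If $R$ is Gorenstein, $\m^7\subseteq(x)$ and $n\geq8$, then $\tau(\Omega_R)\neq0$.
\end{theorem}

\begin{proof}
Put $h=\ell(B/\n^3)$. Since $\n^4\subseteq0:_B\n^3$, inequality \eqref{annihilator} gives $\lambda\leq h$.

By \eqref{presentation}, $q$ is the codimension of $(I,X_1)\Omega_P+dP$ in $\Omega_P$. Let $\pi\colon\Omega_P\to(B/\n^3)^{\oplus(n-1)}$ send a form to the classes of its coefficients at $dX_2,\dots,dX_n$. This map is surjective and vanishes on $(I,X_1)\Omega_P$. Moreover $\pi\circ d$ vanishes on $\kk+X_1P+\M^4$, which has codimension $\binom{n+2}{3}-1$ in $P$. Therefore
\[
q\geq(n-1)h-\binom{n+2}{3}+1.
\]
Suppose that $\tau(\Omega_R)=0$. Proposition \ref{bound} then gives $\binom{n-1}{2}\leq q\leq\lambda\leq h$, and so
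\[
0\geq q-h\geq(n-2)\binom{n-1}{2}-\binom{n+2}{3}+1=\frac{(n-1)(n^2-8n+3)}{3}.
\]
The right side is positive for $n\geq8$, a contradiction.
\end{proof}

\end{document}
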